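\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{\bf A Faster Parameterized Algorithm for\\
the Maximum Agreement Forest Problem\\
on Multiple Multifurcating Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximum agreement forest of a set of phylogenetic trees is a common subforest with the fewest components. For $m$ rooted multifurcating trees on $n$ labels with hard polytomies, the best known parameterized algorithm, due to Shi, Chen, Feng and Wang, takes time $O(2.42^k m^3 n^4)$, where $k$ is the number of cuts allowed. We improve this to $O(1.77^k+mn^4)$. The same bound holds for unrooted trees, where the best known base was $4$ for multiple trees and $2.846$ for two binary trees. The algorithm combines branching with dynamic programming. It starts from a kernel whose size is polynomial in $k$ alone, which answers a question of Kelk, Meuwese and van Iersel.
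\end{abstract}

\section{Introduction}

A phylogenetic tree records how a set of species descends from common ancestors. Trees inferred from different genes of the same species often differ, for instance because of hybridization or lateral gene transfer. One way to measure the difference is to cut the trees into as few pieces as possible so that the same pieces remain in each. The result is a {\it maximum agreement forest} (MAF)~\cite{hein}, and its number of components is its {\it order}. For two binary trees, the order of an MAF exceeds by one the TBR distance if the trees are unrooted~\cite{allen} and the rSPR distance if they are rooted~\cite{bordewich}. Both distances are NP-hard to compute.

Data sets usually provide more than two trees, and the trees may contain vertices with more than two children. Such a {\it polytomy} is {\it hard} if it represents simultaneous speciation and {\it soft} if it represents missing information~\cite{maddison}. This paper concerns the hard version, for any number of trees. It includes the problem on multiple binary trees. In the review below, $m$ is the number of trees, $n$ is the number of labels, $k$ is the number of cuts allowed, and $O^*$ hides polynomial factors.

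\smallskip

{\bf Approximation Algorithms}. Ratio $2$ is known for two rooted binary trees~\cite{olver}. For multiple trees, ratio $3$ in the rooted case and ratio $4$ in the unrooted case were obtained for binary trees in~\cite{chenshi} and for hard polytomies in~\cite{general}.

\smallskip

{\bf Parameterized Algorithms}. For two rooted binary trees, the bound $O^*(2.42^k)$ of Whidden {\it et al.}~\cite{whidden} was lowered to $O^*(2.344^k)$ by Chen {\it et al.}~\cite{zzchen} and to $O^*(2.3391^k)$ by Mestel {\it et al.}~\cite{mestel}. Very recently, Shi {\it et al.}~\cite{balanced} used balanced divide and conquer to reach $O^*((\varphi+\varepsilon)^k)$ for every $\varepsilon>0$, where $\varphi=(1+\sqrt5)/2$. For two unrooted trees, the best bounds are $O^*(2.846^k)$ for binary trees~\cite{mestel} and $O^*(3^k)$ for multifurcating trees~\cite{chenfan}.

For multiple trees, algorithms with running time $O^*(3^k)$ in the rooted case and $O^*(4^k)$ in the unrooted case appear in~\cite{multiple,general}. Shi, Chen, Feng and Wang~\cite{source} gave the bounds $O(2.42^km^3n^4)$ and $O(2.74^km^3n^5)$ for the hard and the soft version on multiple rooted multifurcating trees; see also~\cite{journal}. The bases $2.42$ (rooted) and $4$ (unrooted) have remained the best known for multiple trees, even binary ones~\cite{kelk}.

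\smallskip

{\bf Kernels}. Two binary trees can be reduced to $O(k)$ labels~\cite{allen,bordewich}. Kelk, Meuwese and van Iersel~\cite{kelk} reduce $m$ binary trees to $O(mk\min\{k,m\})$ labels, and ask whether there is a kernel of size polynomial in $k$ only.

\smallskip

{\bf Our Contributions}. We solve the hard version on multiple multifurcating trees, rooted or unrooted, in time $O(1.77^k+mn^4)$ (Theorem~\ref{thm:main}). This improves both the exponential and the polynomial part of the bound for that version in~\cite{source}, as well as all the unrooted running times above. We also give a polynomial kernel with $O(k^4)$ labels, whatever the number of trees (Theorem~\ref{thm:kernel}). We do not improve the bound for the soft version, and for two rooted binary trees the algorithm of~\cite{balanced} remains faster. Our algorithm uses exponential space and its hidden constant is large.

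After kernelization, we guess $O(\sqrt k)$ operations that divide the labels into classes, each needing only about $\sqrt k$ cuts. A single class can then be solved by brute force, and the difficulty is that different classes overlap in the trees. Resolving the overlaps one by one costs a factor $2$ per cut. Instead, we branch only where a better factor is available. When no such place is left, the overlaps reduce to at most $3k/2$ binary choices. We order the classes so that only about half of these choices are pending at any time, and finish by dynamic programming.

Several ingredients come from earlier work. Separating at a centroid of an unknown optimum, with marker leaves to reconnect the sides, is the method of~\cite{balanced} for two rooted binary trees, and marker leaves occur already in cluster reduction~\cite{linz}. Branching on overlaps is used in~\cite{source,mestel}, and counting cuts from the common refinement of the input forests is due to~\cite{journal}. Branching followed by dynamic programming on a graph of small width is a general technique~\cite{fomin}. The new parts are the kernel, the extension of the separation to many multifurcating trees, and the treatment of the overlaps in Sections 5 and 6.

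Section 2 fixes the terminology. Section 3 gives the kernel, Section 4 the division into classes, and Section 5 the branching rules. Section 6 assembles the algorithm, and Section 7 concludes.

\section{Definitions and Problem Formulations}

The rooted and the unrooted case are treated together. Paths and degrees always refer to the underlying undirected graph.

\subsection{$X$-forest, Span, Restriction}

An {\it $X$-forest} is a forest in which the labels of a set $X$ are attached to distinct vertices of degree at most one. We identify a label with its vertex. In the rooted case every component has a root, and labels have no children. In an input forest, every unlabeled vertex has degree at least $3$, except that a root may have degree $2$. The forests built in Section 4 need not have this property. In~\cite{source} a special leaf $\rho$ serves as a root. Subdividing the edge at $\rho$, if there is one, and rooting at the new vertex converts that convention into ours without changing the agreement forests.

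Let $Y$ be a set of labels in one component of $F$. Its {\it span} $F[Y]$ is the smallest subtree containing $Y$, rooted at its highest vertex in the rooted case. The {\it restriction} $F|Y$ arises from $F[Y]$ by suppressing the non-root vertices of degree $2$. For an unlabeled vertex $v$ of $F$, let $Y/v$ be the partition of $Y$ given by the components of $F-v$. Thus $v\in F[Y]$ if and only if $|Y/v|\ge2$, and then $|Y/v|$ is the degree of $v$ in $F[Y]$.

\subsection{Agreement Forest}

Let $\cF=(F_1,\ldots,F_m)$ be a list of $X$-forests. A set $Y\subseteq X$ {\it agrees} if it lies in one component of each $F_i$ and the trees $F_i|Y$ are isomorphic, with labels and roots preserved. We write $\tau_Y$ for this common tree. Since $F_i[Y]$ is a subdivision of $\tau_Y$, each vertex $u$ of $\tau_Y$ has an {\it image} $u_i$ in $F_i$, and each edge has a path as its image. An unlabeled vertex of $\tau_Y$ is the least common ancestor of two labels (rooted case) or the median of three labels (unrooted case), and the same labels determine its images. If $Y$ agrees and $\emptyset\ne Z\subseteq Y$, then $Z$ agrees, and every vertex of $\tau_Z$ is a vertex of $\tau_Y$ with the same images.

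A (hard) {\it agreement forest} is a partition of $X$ into {\it blocks} that agree and whose spans are pairwise vertex-disjoint in every $F_i$. Equivalently, the blocks are the label-sets of the components of a common subforest. We use the formulation of~\cite{source}, and allow unrooted inputs as well.

\begin{quote}
{\bf The {\sc hMaf} problem}

{\sc Input}: $X$-forests $F_1,\ldots,F_m$ with $|X|=n$, and an integer $k$.\\
{\sc Output}: an agreement forest with at most $\max_i Ord(F_i)+k$ blocks, where $Ord(F_i)$ is the number of components of $F_i$, or ``no'' if there is none.
\end{quote}

\begin{observation}\label{obs:split}
Let $B$ be a block of an agreement forest and $e$ an edge of $F_i[B]$. Replacing $B$ by its two subsets on either side of $e$ gives an agreement forest, since these subsets span disjoint subtrees of $\tau_B$.
\end{observation}

\begin{observation}\label{obs:sep}
Any $j$ vertex-disjoint subtrees of a tree can be separated from each other by deleting $j-1$ edges that lie in none of them.
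\end{observation}

\subsection{Class, Split, Branching Rule}

An {\it instance} is a triple $(\cF,\cQ;\kappa)$. Here $\cQ$ is a partition of $X$ into {\it classes}, each lying in one component of every $F_i$, and $\kappa$ is the {\it budget}. The {\it cost} of an agreement forest $\cP$ that refines $\cQ$ is $|\cP|-|\cQ|$, and $\cP$ is a {\it solution} if its cost is at most $\kappa$.

The instance is {\it plain} if two labels share a class exactly when they share a component in every $F_i$. This partition has at least $\max_i Ord(F_i)$ classes, so an input of {\sc hMaf} amounts to a plain instance with $\kappa\le k$. From now on $k$ is only an upper bound on the budget, and we may assume $2\le k\le n$.

A {\it split} of a class is a partition of it into two nonempty {\it sides}. It is {\it displayed} if deleting one edge of some $F_i$ separates the sides. A block {\it uses} the split if it meets both sides, and an agreement forest uses it if one of its blocks does. To {\it cut} some splits is to replace each class by the common refinement of its chosen splits. Whenever we refine $\cQ$, we lower $\kappa$ so that $|\cQ|+\kappa$ is unchanged. Hence a solution of the refined instance is a solution of the old one, and a solution that uses none of the cut splits remains a solution.

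A {\it branching rule} produces several refinements of an instance. It is {\it safe} if every solution remains a solution in at least one of them. It has {\it vector} $(d_1,\ldots,d_r)$ if the $j$-th branch lowers the budget by at least $d_j$.

\subsection{Joint, Arm}

Let $w=(w_1,\ldots,w_m)$, where $w_i$ is an unlabeled vertex of $F_i$, and let $Y$ lie in one component of each $F_i$. We call $w$ a {\it joint} of $Y$ if the partition $Y/w_i$ has at least two members and is independent of $i$, and, in the rooted case, the set of labels of $Y$ below $w_i$ is independent of $i$. For example, if $Y$ agrees, the images of an unlabeled vertex of $\tau_Y$ form a joint of $Y$. The {\it arm} of $Z\in Y/w_i$ in $F_i$ is the restriction of $F_i$ to $Z\cup\{w_i\}$, with $w_i$ named $w$.

\begin{lemma}\label{lem:joint}
If $w$ is a joint of $Y$, then $Y$ agrees if and only if each $Z\in Y/w_1$ has the same arm in all the forests.
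\end{lemma}

\begin{proof}
The tree $F_i|Y$ is obtained by gluing the arms at $w$, and suppressing $w$ if it is a non-root vertex of degree $2$. So equal arms give equal restrictions. Conversely, let $Y$ agree. In the rooted case with $Z$ below $w_i$, the arm of $Z$ is $\tau_Z$ with $w$ added above its root. In all other cases it is $\tau_{Z\cup\{z\}}$ with $z$ renamed $w$, for any $z\in Y\setminus Z$.
\end{proof}

\section{A Kernel Independent of the Number of Trees}

In this section $(\cF,\cQ;\kappa)$ is plain. We compute an approximate solution, mark the places where a better solution could interfere with it, and delete labels that lie away from the marks.

\subsection{An Approximate Solution}

The next lemma is a variant of the approximation algorithms in~\cite{chenshi,general}. We prove it because we need the guarantee for the cost rather than the order.

\begin{lemma}\label{lem:approx}
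In time $O(kmn^2)$ one can find an agreement forest $\cA$ of cost at most $4k$, or conclude that there is no solution.
\end{lemma}

\begin{proof}
Start with $\cA=\cQ$. Regard the members of $\cA$ as classes, and let $\mu$ be the least value of $|\cP|-|\cA|$ over the agreement forests $\cP$ refining $\cA$. At most one block uses a displayed split. By Observation~\ref{obs:split}, cutting such a split never increases $\mu$. It decreases $\mu$ if an optimal $\cP$ does not use the split. While $\cA$ is not an agreement forest, we find displayed splits that no $\cP$ can use simultaneously.

(1) The spans of two members of $\cA$ share a vertex $v$. In each of the two spans take an edge at $v$, and the split it displays. Blocks using these two splits would be distinct and would both have $v$ in their spans.

(2) Some $A\in\cA$ has $F_i|A\neq F_j|A$. In the unrooted case, root both trees at the same label. A {\it cluster} is the set of labels at or below a vertex. Let $C$ be a minimal set that is a cluster of exactly one of the two trees, say of $F_i|A$. The child clusters of $C$ in $F_i|A$ are then clusters of both trees.

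In $F_j|A$, let $w$ be the least common ancestor of $C$. Some label below $w$ is not in $C$. The path from $w$ to it leaves the span of $C$ at a vertex $p$, through an edge $e$. The cluster of $p$ meets some child cluster $C_1$ of $C$ and is not contained in it, so $C_1$ lies strictly below $p$. Choose a child cluster $C_2$ of $C$ such that $C_1$ and $C_2$ lie below different children of $w$. Take the splits displayed in $F_j|A$ by the edges above $C_1$ and $C_2$, by $e$, and, in the unrooted case, by the edge above $w$.

Suppose all are used. Blocks using the first two both contain the vertex of $C$ in their spans in $F_i$, so they are one block $B$, with labels $x_1\in C_1$ and $x_2\in C_2$. The path between these labels in $F_j$ contains $p$ and $w$, so $B$ is also the block that uses the remaining splits. Hence $B$ has a label $y\notin C$ below $w$. In the rooted case, $F_i$ and $F_j$ differ on $\{x_1,x_2,y\}$. In the unrooted case, $B$ also has a label $y'$ not below $w$, and the paths $x_1x_2$ and $yy'$ are disjoint in $F_i$ but meet in $F_j$. Either way $B$ does not agree, a contradiction.

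Cut the splits found. In (2) they come from at most four edges of one tree, so in both cases $|\cA|$ grows by at most $4$. Cutting them one at a time, beginning with one that an optimal $\cP$ does not use, shows that $\mu$ decreases. So if there is a solution, the process stops within $k$ rounds. A round takes time $O(mn^2)$.
\end{proof}

\subsection{Marked Elements}

We call the blocks of $\cA$ {\it parts}. The {\it elements} are the edges and the unlabeled vertices of the trees $\tau_A$, $A\in\cA$. Let $u$ be an unlabeled vertex of $\tau_A$. Two labels are {\it $u$-equivalent} if they share a component of $F_i-u_i$ for every $i$. A label is {\it $u$-regular} if it is $u$-equivalent to a label of $A$.

Let $a$ and $b$ be labels of one class, and let $P_i$ be the path between them in $F_i$. The pair $\{a,b\}$ {\it disturbs}
\begin{itemize}
\item an unlabeled vertex $u$ of $\tau_A$, if $a$ and $b$ are not $u$-equivalent and at least one of them is not $u$-regular;
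\item an edge $f$ of $\tau_A$, if for some $i$ an end of the path $P_i\cap F_i[A]$ is an inner vertex of the image of $f$.
\end{itemize}
The span of a part other than $A$ avoids $F_i[A]$, and the labels of $A$ are $u$-regular. It follows that the disturbed elements depend only on the parts containing $a$ and $b$, and that two labels of one part disturb nothing.

\begin{lemma}\label{lem:few}
If $a$ and $b$ lie in one block $B$ of an agreement forest $\cP$ of cost at most $k+1$, then $\{a,b\}$ disturbs at most $30k+18$ elements.
\end{lemma}

\begin{proof}
A {\it piece} is a nonempty intersection of a part with a block of $\cP$. Let $p_A$ be the number of pieces in $A$. If a class contains $q$ parts and $q'$ blocks, then by Observation~\ref{obs:sep} its pieces are separated by $q+q'-2$ edges of $F_1$, so there are at most $q+q'-1$ of them. Hence $\sum_A(p_A-1)\le k+1$.

The pieces of $A$ span disjoint subtrees of $\tau_A$. Call an edge {\it loose} if it lies in none of them. Contracting these $p_A$ subtrees leaves a tree whose other vertices have degree at least $3$, except possibly a root of degree $2$. That tree has at most $2p_A-2$ edges. So there are at most $2(k+1)$ loose edges in total, with at most $4(k+1)$ ends. Every other element lies in the subtree of a piece. If the piece is not contained in $B$, then the images of the element avoid the paths $P_i$, and it is not disturbed.

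There remain the at most $4k+1$ pieces $Y=A\cap B$. Let $\sigma$ be the subtree of $\tau_A$ spanned by $Y$. In the subtree of $\tau_B$ spanned by $Y$, let $g$ and $g'$ be the vertices nearest to $a$ and to $b$. For every $i$, the image $g_i$ is the vertex of $F_i[Y]$ nearest to $a$.

Let $u$ be an unlabeled vertex of $\sigma$ with no loose edge. Then $u$ is a vertex of $\tau_Y$, and hence of $\tau_B$. If $u\ne g$, then $a$ shares a component of $\tau_B-u$ with a label of $Y$, so $a$ is $u$-regular. Thus $u$ can be disturbed only if $u\in\{g,g'\}$.

Let $f$ be a disturbed edge of $\sigma$. For some $i$, an end of $P_i\cap F_i[A]$, say the one nearer to $a$, is an inner vertex of the image of $f$. This end is the vertex of $F_i[A]$ nearest to $a$ and lies in $F_i[Y]$, so it is $g_i$. Therefore $g$ lies in the interior of an edge of $\tau_Y$, which does not depend on $i$, and $f$ lies on the path of $\sigma$ that subdivides this edge. Every inner vertex of that path is an end of a loose edge. Over all pieces $Y$, these paths have at most $(4k+1)+4(k+1)=8k+5$ edges. The same holds for $b$.

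The total is at most $6(k+1)+2(4k+1)+2(8k+5)=30k+18$.
\end{proof}

For every two distinct parts of one class, take a label from each. If this pair disturbs at most $30k+18$ elements, {\it mark} them all. There are $O(k^2)$ such pairs of parts, so $O(k^3)$ elements are marked.

\head{Reduction Rule 1.} Delete a label $x$ of a part $A$ from all forests, keeping the budget, if one of the following holds:
(a) $\{x\}$ is a class;
(b) the path in $\tau_A$ from $x$ to some other label $y$ contains no marked element;
(c) the edge of $\tau_A$ at $x$ is unmarked, and its other end has degree at least $k+4$.

\begin{lemma}\label{lem:delete}
Reduction Rule 1 does not change whether a solution exists, and a solution of the smaller instance can be extended to a solution of the original one.
\end{lemma}

\begin{proof}
Case (a) is clear. In cases (b) and (c), deleting $x$ from a solution does not raise its cost. Conversely, take a solution of the smaller instance and add the block $\{x\}$. This gives an agreement forest $\cP$ of cost at most $\kappa+1\le k+1$, and it suffices to merge $\{x\}$ with another block. By Lemma~\ref{lem:few}, two labels of one block of $\cP$ disturb only marked elements. In particular:
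\begin{quote}
$(*)$ If the span of a block contains an inner vertex of an image of an unmarked edge, then it contains that whole image.
\end{quote}

In case (b), let $u$ be the first vertex after $x$ on the path to $y$ that has an image in the span of some block $B$. It exists, because $y$ qualifies. Let $R_i$ be the path from $x$ to $u_i$ in $F_i$. By $(*)$ and the choice of $u$, the path $R_i-u_i$ avoids the spans of all blocks other than $\{x\}$, for every $i$. If $u=y$, this forces $B=\{y\}$, and we can merge $\{x\}$ and $\{y\}$. Otherwise the labels of $B$ are not all $u$-equivalent, so each of them is inequivalent to some other. As $u$ is unmarked, they are all $u$-regular. Hence $B$ lies in the class of $A$, because the instance is plain. Moreover, $(u_1,\ldots,u_m)$ is a joint of $A$, and therefore of $B$.

In case (c), let $u$ be the neighbor of $x$ in $\tau_A$, and define $R_i$ as before. Again $(*)$ shows that $R_i-u_i$ avoids the spans of all blocks other than $\{x\}$. The class of $A$ contains at most $k+2$ blocks, and at most one of them meets two or more members of $A/u_1$. Since $|A/u_1|\ge k+4$, some block $B$ meets at least three members. The vertices $u_i$ are then the medians of three fixed labels of $B$, so they form a joint of $B$.

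In both cases $x$ is separated from $B$ by $u_i$, and whether $x$ is below $u_i$ does not depend on $i$. So $(u_1,\ldots,u_m)$ is a joint of $B\cup\{x\}$. Its arms are those of $B$ and the arm of $\{x\}$, which is the same in all forests. By Lemma~\ref{lem:joint}, $B\cup\{x\}$ agrees. Its span $F_i[B]\cup R_i$ avoids the spans of the other blocks.
\end{proof}

\begin{theorem}\label{thm:kernel}
In time $O(mn^4)$, a plain instance with budget at most $k$ can be either rejected correctly or reduced, by deleting labels and forests, to an equivalent plain instance with the same budget, $O(k^4)$ labels and $O(k^{16})$ forests. A solution can be lifted back within the same time.
\end{theorem}

\begin{proof}
Compute $\cA$ by Lemma~\ref{lem:approx}, and apply Reduction Rule 1 as long as possible. After each deletion, restrict the forests and $\cA$ to the remaining labels and recompute the marks. A label $a$ is $u$-regular exactly when the first edges of the paths from the $u_i$ to $a$ all exist and lie in the images of one edge of $\tau_A$. So the elements disturbed by a pair are found in time $O(mn)$ by traversing each forest from $a$ and from $b$. The whole process takes time $O(k^2mn^2)$, which also covers the extensions in Lemma~\ref{lem:delete}.

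Suppose the rule no longer applies. A part without marked elements is a single label by (b), and lies in a class with at least two parts by (a). There are at most $8k$ such parts. Now let $\tau_A$ have $z\ge1$ marked elements, and delete them. By (b), each remaining component has at most one label. At most $2z$ components contain an end of a marked edge, fewer than $z$ are adjacent to two or more marked vertices, and at most one contains the root. Any other component hangs from a marked vertex by a single unmarked edge. Its unlabeled vertices have degree at least $3$ in $\tau_A$, so it is a single label. By (c), each marked vertex carries at most $k+3$ of these. Thus $|A|\le(k+6)z+1$, and $O(k^4)$ labels remain in total.

Finally, for every set of at most four labels and every restriction to it that occurs among the forests (taken component by component), keep one forest with that restriction. This takes time $O(mn^4)$ with tables of least common ancestors. A phylogenetic tree is determined by its restrictions to at most four labels~\cite{semple}. Whether two labels share a component, and whether two paths between labels meet, can also be read from such restrictions. Hence the classes and the solutions are unchanged.
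\end{proof}

Restrictions of binary trees are binary trees, so Theorem~\ref{thm:kernel} answers the question of~\cite{kelk} in both the rooted and the unrooted case.

\section{Instance Having a Light Solution}

Let $h=\lceil\sqrt k\,\rceil$. The {\it load} of a class in a solution is the number of blocks it contains, minus one. The loads add up to the cost. A solution is {\it light} if every load is at most $h$. In this section we reduce the problem to the search for light solutions.

\subsection{Three Moves}

\noindent{\bf Move 1.} Choose an unlabeled vertex $v$ of $F_1$ and at most one exempt class. Replace every other class $Q$ by the members of $Q/v$.

\head{Move 2.} Choose two labels of a class, and make them a class of their own.

\head{Move 3.} Choose two labels (rooted case) or three labels (unrooted case) of a class $Q$, and let $w_i$ be their least common ancestor or median in $F_i$. {\it Open} $Q$ at $w=(w_1,\ldots,w_m)$ as follows.
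\begin{enumerate}
\item In each $F_i$, replace $w_i$ by one copy for each incident edge, that edge being attached to its own copy.
\item Divide every class into {\it cells}, the maximal subsets that lie in one component of $F_i-w_i$ for every $i$. The cells become the classes.
\item A cell of $Q$ is {\it straight} if it is below $w_i$ for all $i$ or for no $i$. In the unrooted case all cells of $Q$ are straight. Add to each straight cell $C$ a new label $y_C$. In each forest, attach $y_C$ as a leaf to the copy of $w_i$ in the component of $C$, as a child in the rooted case.
\item If $\ell$ labels were added and $\cQ'$ is the new set of classes, define the new budget by $|\cQ'|+\kappa'=|\cQ|+\kappa+\ell-1$.
\end{enumerate}

The chosen labels lie in distinct straight cells, so $\ell\ge2$. Since $Q$ has at least $\ell$ cells, $\kappa'\le\kappa$. Also, no new class is larger than the class it came from.

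\begin{lemma}\label{lem:open}
Let $I'$ arise from $I$ by opening $Q$ at $w$.

(1) A solution of $I'$ yields a solution of $I$ in polynomial time.

(2) Let $\cP$ be a solution of $I$ with a block $B\subseteq Q$ of which $w$ is a joint. Replacing $B$ by the sets $(B\cap C)\cup\{y_C\}$, for all straight cells $C$, gives a solution of $I'$.
\end{lemma}

\begin{proof}
Write $F_i'$ for the new forests. Let $Z$ be a nonempty set of old labels in a straight cell $C$. In the rooted case with $C$ below $w_i$, the tree $F_i'|(Z\cup\{y_C\})$ is the arm of $Z$ with $y_C$ added as a child of the root $w$. Otherwise it is the arm of $Z$ with $w$ renamed $y_C$. So $Z\cup\{y_C\}$ agrees in $I'$ if and only if $Z$ has the same arm in all the $F_i$.

(1) The new labels lie in $\ell$ distinct blocks $B_C\cup\{y_C\}$. Replace these by $B=\bigcup_C B_C$, or by nothing if $B$ is empty. At most $|\cQ|+\kappa$ blocks remain. The span of any other block avoids the copies of $w_i$, so it is the same in $F_i$ and avoids $w_i$. Every vertex of $F_i[B]$ other than $w_i$ lies in the span of some $B_C\cup\{y_C\}$. Hence the spans are disjoint.

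If $B_C\neq\emptyset$, the span of $B_C\cup\{y_C\}$ contains a copy of $w_i$. So the nonempty sets $B_C$ lie in distinct components of $F_i-w_i$, for every $i$. If there is only one such set, it agrees. If there are several, then $w$ is a joint of $B$ because their cells are straight, and $B$ agrees by Lemma~\ref{lem:joint}.

(2) The spans of the other blocks avoid every $w_i$, so each of these blocks lies in a cell. The members of $B/w_i$ are the nonempty sets $B\cap C$, and their cells are straight. The new blocks agree by Lemma~\ref{lem:joint}. Those that are not single labels occupy distinct branches of $F_i[B]$ at $w_i$, with distinct copies of $w_i$, so all spans are disjoint. The number of blocks grows by $\ell-1$.
\end{proof}

\subsection{Balancing the Loads}

\begin{theorem}\label{thm:light}
Let $I$ be an instance of size $k^{O(1)}$ with budget at most $k$. There are $2^{O(\sqrt k\log k)}$ sequences of at most $16h$ moves starting from $I$. Each gives an instance of size $k^{O(1)}$ with budget at most $k$, whose solutions yield solutions of $I$. If $I$ has a solution, then one of these instances has a light solution.
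\end{theorem}

\begin{proof}
Classes never grow, so each opening adds $k^{O(1)}$ labels and edges. Thus the size remains $k^{O(1)}$, and each move can be chosen in $k^{O(1)}$ ways. Moves 1 and 2 are refinements, and solutions lift through Move 3 by Lemma~\ref{lem:open}(1).

Fix a solution. We make moves that preserve it, transforming it by Lemma~\ref{lem:open}(2) at each opening. In such a move, the loads of the classes arising from one class add up to at most the load of that class.

Let $Q$ have load $c>h$. Pick one label from each of its $c+1\ge3$ blocks. Let $v$ be a centroid of these labels in $F_1$, that is, an unlabeled vertex such that each component of $F_1-v$ contains at most $(c+1)/2$ of them. We perform one {\it round} of at most four moves.

(1) If $v$ is in the span of no block of $Q$, apply Move 1 at $v$. If $v$ is in the span of a block of another class, exempt that class.

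(2) If $v$ is the image of a vertex of $\tau_B$ for a block $B\subseteq Q$, open $Q$ at the images of that vertex.

(3) Otherwise $v$ is an inner vertex of the image of an edge $[u,u']$ of $\tau_B$, for a block $B\subseteq Q$. Open at the images of $u$ and then at those of $u'$, skipping an end that is a label. Each time, open the class of the block whose span contains $v$. That block now consists of two labels. Make it a class by Move 2, and apply Move 1 at $v$ with this class exempt.

After the round, the original labels of any class arising from $Q$ lie in one component of the original $F_1-v$, except possibly for the two-label class in (3), which has load $0$. Such a class contains at most $(c+1)/2$ original blocks other than $B$, and at most one block derived from $B$. So its load is at most $(c+1)/2\le3c/4$.

Let $\psi(c)=\max\{0,4c/h-1\}$, and let $\Psi$ be the sum of $\psi$ over all loads. Initially $\Psi\le4k/h\le4h$. As $\psi$ is nondecreasing and superadditive, classes other than $Q$ do not increase $\Psi$ in a round. The contribution of $Q$ drops by at least $1$. Indeed, it drops by more than $3$ if none of the resulting classes has positive $\psi$, by at least $c/h$ if exactly one has, and by at least $1$ if two or more have. So after at most $4h$ rounds the solution is light.
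\end{proof}

\section{Analysis for Overlapping Classes}

A vertex of a forest is {\it contested} if it lies in the spans of two or more classes. It is necessarily unlabeled, and in a solution it lies in the span of at most one block. We now branch until the contested vertices have a simple structure. Each case below is considered only when no earlier case applies. All rules only refine the classes, so a light solution stays light in any branch that preserves it.

\subsection{Rival Splits}

\noindent{\bf Case 1.} A vertex $v$ lies in the spans of distinct classes $Q$ and $Q'$, and $|Q/v|\ge3$.

\head{Branching Rule 1.} [1] Replace $Q'$ by $Q'/v$; [2] replace $Q$ by $Q/v$.

\medskip

If Case 1 does not apply and $v$ lies in the spans of $Q\ne Q'$, then $Q/v$ and $Q'/v$ are splits. We call them {\it rivals}, and we call a split {\it contested} if it has a rival. A block uses $Q/v$ exactly when it is contained in $Q$ and its span contains $v$. So at most one block uses a contested split, and no solution uses two splits that are rivals of each other.

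\head{Case 2.} A split $s$ has two distinct rivals.

\head{Branching Rule 2.} [1] Cut $s$; [2] cut the two rivals.

\begin{observation}\label{obs:two}
Cutting two distinct splits creates at least two additional classes, whether or not they are splits of the same class.
\end{observation}

\begin{lemma}\label{lem:r12}
Each of Branching Rules 1 and 2 is safe, with vector $(1,2)$.
\end{lemma}

\begin{proof}
In Case 1, at least one of $Q$ and $Q'$ has no block whose span contains $v$. In Case 2, a solution that uses $s$ uses neither rival. The vectors follow from $|Q/v|\ge3$ and from Observation~\ref{obs:two}.
\end{proof}

From now on every contested split $s$ has a unique rival $s^*$, which is a split of another class. The contested splits thus fall into disjoint {\it rival pairs} $\{s,s^*\}$.

\subsection{Case 3: Triangles}

\noindent{\bf Case 3.} A class $Q$ has a partition into nonempty sets $Y_1,Y_2,Y_3$ such that all three splits $s_j=\{Y_j,Q\setminus Y_j\}$ are contested.

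\head{Branching Rule 3.} [1] Cut $s_1,s_2$; [2] cut $s_1^*,s_2^*$; [3] cut $s_1,s_2^*,s_3^*$; [4] cut $s_2,s_1^*,s_3^*$.

\begin{lemma}\label{lem:r3}
Branching Rule 3 is safe, with vector $(2,2,3,3)$.
\end{lemma}

\begin{proof}
A block that uses one of the three splits meets two of the sets $Y_j$, and so uses two of the splits. Hence a solution uses none of them, or both $s_1$ and $s_2$, or exactly $s_2$ and $s_3$, or exactly $s_1$ and $s_3$. The four branches cover these possibilities in this order. The three rivals are distinct and are not splits of $Q$, so Observation~\ref{obs:two} gives the vector.
\end{proof}

\subsection{Case 4: Crossing Splits}

Two splits of a class {\it cross} if each side of one meets each side of the other. The four intersections are their {\it corners}. For a split $t$ and a subset $S$ of its class, let $t|S$ be the partition that $t$ induces on $S$. In both subcases below, $s=\{S_1,S_2\}$ and $t$ are crossing contested splits of a class $Q$, and the sides of $s$ may be numbered in either way.

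\head{Case 4.1.} Some contested split $r\ne t$ of $Q$ satisfies $r|S_1=t|S_1$.

\head{Branching Rule 4.1.} [1] Cut $s^*$; [2] cut $s$ and then $t|S_1$; [3] cut $s,t^*,r^*$ and then $t|S_2$.

\head{Case 4.2.} Some forest $F_i$ has a vertex $v$ with $Q/v=t$, and some vertex of $F_i[S_1]\cap F_i[S_2]$ has degree at least $3$ in one of these two spans. Let $w$ be such a vertex nearest to $v$, and number the sides so that $|S_2/w|\ge3$.

\head{Branching Rule 4.2.} [1] Cut $s^*$; [2] cut $s$ and then $t|S_1$; [3] cut $s,t^*$ and then replace $S_2$ by $S_2/w$.

\begin{lemma}\label{lem:r4}
Each of Branching Rules 4.1 and 4.2 is safe, with vector $(1,2,4)$.
\end{lemma}

\begin{proof}
A solution that uses $s$ survives in branch [1]. One that uses neither $s$ nor $t|S_1$ survives in branch [2]. In the remaining situation $s$ is not used and a block $B\subseteq S_1$ uses $t$. Then $t^*$ is not used.

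In Case 4.1, $B$ also uses $r$, so $r^*$ is not used. No block other than $B$ uses $t$, so $t|S_2$ is not used. Branch [3] therefore preserves the solution. It divides $Q$ into three classes, and creates at least two more outside $Q$ because $t^*\ne r^*$.

In Case 4.2, $v$ lies in both spans, since $s$ and $t$ cross. So the path from $v$ to $w$ lies in both spans, and its vertices other than $w$ have degree $2$ in $F_i[S_1]$. The subtree $F_i[B]$ of $F_i[S_1]$ contains $v$ and has no unlabeled leaf, so it contains $w$. Hence no block in $S_2$ has $w$ in its span, and branch [3] preserves the solution. It divides $Q$ into at least four classes, and creates one more outside $Q$.
\end{proof}

\subsection{The Number of Rival Pairs}

An instance is {\it reduced} if none of Cases 1--4 applies.

\begin{lemma}\label{lem:cross}
Let $s$ and $t$ be crossing contested splits of a class $Q$ in a reduced instance. Then no corner of $s$ and $t$ is a side of a contested split, and $s$ crosses no contested split other than $t$.
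\end{lemma}

\begin{proof}
Let $s=\{S_1,S_2\}$ and $t=\{U_1,U_2\}$. If a corner, say one inside $S_1$, were a side of a contested split $r$, then $r\neq t$ and $r|S_1=t|S_1$. This is Case 4.1.

Fix a vertex $v$ of some $F_i$ with $Q/v=s$. Case 4.2 does not apply with the roles of $s$ and $t$ exchanged, so every vertex of $J=F_i[U_1]\cap F_i[U_2]$ has degree $2$ in both spans. Thus $J$ is a path. Since the splits cross, $J$ contains both edges of $F_i[Q]=F_i[U_1]\cup F_i[U_2]$ at $v$. Follow $J$ from $v$ towards $S_1$, up to its end $p$. The vertices before $p$ have degree $2$ in $F_i[Q]$. The vertex $p$ has degree $3$, and its two edges outside $J$ lead to $S_1\cap U_1$ and $S_1\cap U_2$.

So $t|S_1=S_1/p$, where $p$ is the first vertex of degree greater than $2$ met in $F_i[Q]$ on the way from $v$ towards $S_1$. This description does not involve $t$. A second contested split $r$ crossing $s$ would therefore satisfy $r|S_1=t|S_1$, which is again Case 4.1.
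\end{proof}

\begin{theorem}\label{thm:sparse}
A reduced instance with budget $\kappa$ that has a solution has at most $3\kappa/2$ rival pairs.
\end{theorem}

\begin{proof}
Fix a solution. Every rival pair contains an unused split, so it suffices to show that a class $Q$ of load $c$ has at most $3c/2$ unused contested splits. Fix a block $B_0\subseteq Q$, represent each such split by its side avoiding $B_0$, and let $\cS$ be the family of these sides. Each is a union of some of the other $c$ blocks. Two subsets of $Q\setminus B_0$ {\it cross} if they intersect and neither contains the other. This matches the notion for splits.

By Lemma~\ref{lem:cross}, the crossings in $\cS$ form disjoint pairs. Obtain a family $\cL$ from $\cS$ by replacing each crossing pair $C,D$ with
\[ C\cap D,\qquad C\setminus D,\qquad D\setminus C,\qquad C\cup D. \]
None of these four sets is in $\cS$, by the same lemma. A set that crosses neither $C$ nor $D$ contains $C\cup D$, is disjoint from it, or lies inside one of the first three sets. So it crosses none of the four. Replacing the pairs one at a time therefore shows that no member of $\cL$ crosses a member of $\cL\cup\cS$. The {\it children} of $Y\in\cL$ are the maximal members of $\cL$ properly contained in $Y$. They are pairwise disjoint.

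For $Y\in\cL$ define
\[ \delta(Y)=3\cdot(\mbox{number of blocks in }Y)-2\cdot(\mbox{number of members of $\cS$ contained in }Y). \]
We show by induction that $\delta(Y)\ge1$ if $Y\in\cS$, and $\delta(Y)\ge2$ otherwise. Let $Y$ have children $Y_1,\ldots,Y_d$. Let $b$ be the number of blocks, and $e$ the number of members of $\cS$, that lie in $Y$ but in no child. Then
\[ \delta(Y)=\sum_{j=1}^d\delta(Y_j)+3b-2e. \]

(1) Suppose $Y=C\cup D$ for a crossing pair. Its children are the first three sets above, and they are not in $\cS$. Only $C$ and $D$ are counted by $e$. So $\delta(Y)\ge6-4=2$.

(2) Otherwise, a member of a crossing pair that lies in $Y$ lies in a child, because the union of the pair does. So $e=1$ if $Y\in\cS$, and $e=0$ if not. Since $b\ge1$ or $d\ge2$, we have $\sum_j\delta(Y_j)+3b\ge2$. Equality requires $b=0$, $d=2$ and $Y_1,Y_2\in\cS$. In that event $Y\notin\cS$, as otherwise $Y_1$, $Y_2$ and $Q\setminus Y$ would give Case 3. The claim follows.

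Every member of $\cS$ lies in a maximal member of $\cL$, and the maximal members are disjoint. Summing $\delta\ge0$ over them gives $2|\cS|\le3c$.
\end{proof}

\section{Parameterized Algorithm for the {\sc hMaf} Problem}

It remains to solve reduced instances. Deciding all rival pairs at once could take $2^{3\kappa/2}$ steps. The following elementary bound on cutwidth halves the exponent.

\begin{lemma}\label{lem:order}
The vertices of a loopless multigraph with $M$ edges and maximum degree at most $\Delta$ can be ordered, in polynomial time, so that at most $M/2+\Delta$ edges leave each prefix.
\end{lemma}

\begin{proof}
Assume $M\ge1$, and place the isolated vertices first. Let $R$ be the set of vertices not yet placed, $V$ the sum of their degrees, and $y$ the number of edges inside $R$. We maintain
\[ 4My\ge V(V-\Delta), \]
which holds initially, when $y=M$ and $V=2M$. By averaging, some vertex of $R$, of degree $d$ say, has at most $2yd/V$ edges inside $R$. Place it next. The new values satisfy $V'=V-d$ and $y'\ge y(V-2d)/V$. If $V\ge2d$, then
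\[ 4My'\ge(V-\Delta)(V-2d)=V'(V'-\Delta)+d(\Delta-d)\ge V'(V'-\Delta). \]
If $V<2d$, then $V'<\Delta$ and the invariant is trivial. The number of edges leaving the prefix is
\[ V-2y\le V-\frac{V^2}{2M}+\frac{V\Delta}{2M}\le\frac M2+\Delta. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:dp}
There is an algorithm that, given a reduced instance of size $k^{O(1)}$ with budget $0\le\kappa\le k$, runs in time $2^{3\kappa/4+O(k^{3/4}\log k)}$ and returns a solution or fails. It does not fail if a light solution exists.
\end{lemma}

\begin{proof}
Let $G$ be the multigraph whose vertices are the classes and whose edges are the rival pairs. If $G$ has more than $3\kappa/2$ edges, fail. This is correct by Theorem~\ref{thm:sparse}.

An {\it option} for a class is a partition of it into at most $h+1$ agreeing blocks with disjoint spans in every forest. By Observation~\ref{obs:sep}, each option is induced by deleting at most $h$ edges of $F_1$. So all options can be listed in time $2^{O(\sqrt k\log k)}$. Options of two classes {\it clash} if they use the two splits of a rival pair. If blocks from distinct classes $Q$ and $Q'$ share a vertex $v$ in their spans, they use the rivals $Q/v$ and $Q'/v$. Conversely, blocks using rival splits have intersecting spans. Thus a choice of one option per class is an agreement forest exactly when it has no clash. We find such a choice with the fewest blocks.

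Let $\Delta=k^{3/4}$. At most $3k^{1/4}$ classes have degree greater than $\Delta$ in $G$. Try all clash-free choices of options for them. There are $2^{O(k^{3/4}\log k)}$ such choices. For each, remove these classes from $G$, and discard the options of other classes that clash with the choice. Order the remaining classes by Lemma~\ref{lem:order}.

For each prefix and each set $Z$ of edges leaving it, consider the clash-free choices for the prefix in which $Z$ is exactly the set of leaving edges whose split in the prefix is used. Store one with the fewest blocks, if any exists. Given $Z$ and an option for the next class, we can tell whether a clash arises and determine the new set $Z$. So each table is computed from the previous one by trying every entry with every option. A table has at most $2^{3\kappa/4+\Delta}$ entries, which gives the time bound. Return the best complete choice if its cost is at most $\kappa$, and fail otherwise.
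\end{proof}

Figure~\ref{fig:alg} shows the complete algorithm. Let $\lambda<1.7693$ be the real root of $x^3=2x+2$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}\small
Fast-{\sc hMaf}\\
{\sc input}: $X$-forests $F_1,\ldots,F_m$, all rooted or all unrooted, and an integer $k$\\
{\sc output}: an agreement forest with at most $\max_i Ord(F_i)+k$ blocks, or ``no''
\begin{enumerate}
\item Form the plain instance and apply Theorem~\ref{thm:kernel}; {\bf if} it is rejected, {\bf then} return ``no''.
\item {\bf for} each instance obtained from the kernel by at most $16\lceil\sqrt k\,\rceil$ moves, search as follows:\\
\hspace*{4mm}{\bf if} the budget is negative, {\bf then} abandon the branch;\\
\hspace*{4mm}{\bf else if} one of Cases 1--4 applies, {\bf then} apply the first such rule and search each branch;\\
\hspace*{4mm}{\bf else} run the algorithm of Lemma~\ref{lem:dp}.
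\item {\bf if} a solution was found, {\bf then} lift it to the input and return it; {\bf else} return ``no''.
\end{enumerate}
\end{minipage}}
\caption{The algorithm Fast-{\sc hMaf}}
\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:main}
On $m$ rooted or unrooted multifurcating forests with $n$ labels, Fast-{\sc hMaf} solves the {\sc hMaf} problem in time
\[ \lambda^k\,2^{O(k^{3/4}\log k)}+O(mn^4)\;=\;O(1.77^k+mn^4). \]
\end{theorem}

\begin{proof}
Any solution found in Step 2 lifts to the input by Theorems~\ref{thm:light} and~\ref{thm:kernel}. Conversely, if the input has a solution, then by the same theorems one of the instances in Step 2 has a light solution. By Lemmas~\ref{lem:r12}--\ref{lem:r4}, this solution survives along some path of the search, which ends at a reduced instance. There the algorithm of Lemma~\ref{lem:dp} returns a solution.

The branching vectors are $(1,2)$, $(2,2,3,3)$ and $(1,2,4)$, and
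\[ 2\lambda^{-2}+2\lambda^{-3}=1,\qquad \lambda^{-1}+\lambda^{-2}<\lambda^{-1}+\lambda^{-2}+\lambda^{-4}<0.99. \]
Hence in one search tree the values $\lambda^{\kappa}$ of the nodes at any given depth add up to at most $\lambda^k$. Nodes with $\kappa\ge0$ have depth at most $k$. Finding and applying a rule takes time $k^{O(1)}$. Since $2^{3/4}<\lambda$, Lemma~\ref{lem:dp} bounds the work at a node with budget $\kappa\ge0$ by $\lambda^{\kappa}2^{O(k^{3/4}\log k)}$. So one search takes time $\lambda^k2^{O(k^{3/4}\log k)}$, and there are $2^{O(\sqrt k\log k)}$ searches. Computing the kernel and lifting from it take time $O(mn^4)$.
\end{proof}

With the characterization of the TBR distance in~\cite{allen}, the case $m=2$ gives the following.

\begin{corollary}
Whether two unrooted binary phylogenetic trees on $n$ labels have TBR distance at most $k$ can be decided in time $O(1.77^k+n^4)$.
\end{corollary}

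\section{Conclusion}

We have shown that the Maximum Agreement Forest problem on any number of multifurcating trees with hard polytomies, rooted or unrooted, has a kernel of size polynomial in $k$ and can be solved in time $O(1.77^k+mn^4)$. Only the tables of Lemma~\ref{lem:dp} need exponential space. If we instead branch two ways on rival pairs until no vertex is contested, and then take a smallest option for each class, we obtain time $2^{k+o(k)}+O(mn^4)$ in polynomial space.

The base $\lambda$ comes from Branching Rule 3, while the dynamic program needs only $2^{3/4}<1.69$. It is open whether the base $\varphi+\varepsilon$, known for two rooted binary trees, can be reached for multiple trees. The soft version is also left open. Opening a class relies on the fact that distinct branches at a vertex of a block lie in distinct branches of every input tree, and this fails once polytomies may be resolved.

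\end{document}
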